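\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Neoclassical hydrogen levels]{Sharp laws for the hydrogen energy levels in the neoclassical theory of electric charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55; 35P30; 81V45}
\keywords{Logarithmic Schr\"odinger equation, hydrogen atom, nonlinear eigenvalue problem, entropy, Rydberg states}

\begin{abstract}
In the hydrogen model of Babin and Figotin the electron and the proton obey logarithmic Schr\"odinger equations coupled by the Coulomb force. Let $\kappa$ be the ratio of the Bohr radius to the size of a free electron. For a point proton we prove that the $n$-th radial level is
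$-\frac1{2n^2}+\frac32\kappa^2\ln\frac{\kappa n^2}{1+\kappa n}+O(\kappa^2)$,
uniformly for all $n\ge1$ and all $\kappa>0$. For small $\kappa$ we confine all levels, radial or not, to intervals with sharp endpoints. It follows that the whole nonlinear spectrum is at Hausdorff distance $\frac32\kappa^2|\ln\kappa|+O(\kappa^2)$ from the linear one, and that the Bohr shells start to overlap at $n\sim(3/(\kappa^2|\ln\kappa|))^{1/3}$. The estimates of the levels hold for the coupled electron-proton system as well, with an additional term for the size of the proton. This confirms a prediction of Babin and Figotin.
\end{abstract}
\maketitle

\section{Introduction}

A theory of charges on atomic scales has to account for the spectrum of hydrogen, which in atomic units is
\[
\Sigma_0=\{-1/(2n^2):n=1,2,\dots\}\cup[0,\infty).
\]
In the neoclassical theory of Babin and Figotin \cite{BF} every charge has its own wave function on $\mathbb R^3$ and is held together by a nonlinear self-interaction. The Planck-Einstein relation leads there to the logarithmic nonlinearity of \cite{BM}. The hydrogen atom thus becomes a \emph{nonlinear eigenvalue problem} for two wave functions. Its main parameter $\kappa$ is the ratio of the Bohr radius to the size of a free electron.

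The rigorous results of \cite{BF} on these levels concern a proton replaced by a fixed point charge. For each $n$, and for $\kappa$ small depending on $n$, there is a radial solution whose eigenvalue satisfies
\begin{equation}\label{old}
|\omega+1/(2n^2)|\le C_n\kappa^2(1+|\ln\kappa|),
\end{equation}
and the $n$-th gap of $\Sigma_0$ contains no eigenvalues outside neighborhoods of this order of its ends \cite[Theorems 5.9, 5.10]{BF}. The constants $C_n$ are not estimated. For the two-particle system a similar picture is predicted in \cite[Section 4.2, Remark 10]{BF}. Excited states in the Coulomb field were later computed numerically, see \cite{SS}, \cite{Bu}. For the logarithmic equation without potential, radial solutions with any number of nodes were constructed in \cite{Sh}, and their uniqueness was proved in \cite{LSZ} by the shooting method of \cite{Ta}. We know of no estimates of the levels that are uniform in $n$, or that cover the coupled system.

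Here we obtain such estimates. The rest of this Introduction sets up the equations. In Section 2 we bound from below the entropy of approximate eigenfunctions of the linear problem. Section 3 treats radial states. Its main result, Theorem \ref{T1}, says that for a point proton the level with $n-1$ nodes differs from
\begin{equation}\label{beta}
\beta_n(\kappa)=-\frac1{2n^2}+\frac{3\kappa^2}2\ln\frac{\kappa n^2}{1+\kappa n}
\end{equation}
by at most $C\kappa^2$ \emph{for all $n$ and all $\kappa$, with an absolute constant}. The theorem covers also the two-particle system with arbitrary masses and sizes. In Section 4 we take $\kappa$ small and drop all symmetry assumptions. For a point proton, the $n$-th shell then stretches from $-\frac1{2n^2}+\frac{\kappa^2}2\ln(\kappa^3n^5)$ to $-\frac1{2n^2}+\frac{\kappa^2}2\ln(\kappa^3n^6)$, up to $O(\kappa^2)$, as long as the shells are separated. Theorems \ref{T2} and \ref{T3} give the exact rate of convergence of the entire spectrum, the number of separated shells, and the prediction of \cite{BF} for two particles.

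\subsection{Electron-proton system}
We write $r=|x|$, $\ep=\kappa^2$, $\ln_+=\max(\ln,0)$, and $\|\cdot\|$ for the $L^2$ norm. The letters $C,c$ denote positive absolute constants unless stated otherwise. Let $\Xi$ be the set of complex $f\in H^1(\mathbb R^3)$ with $\|f\|=1$ and $|f|^2\ln|f|^2\in L^1$. Put
\begin{gather*}
K(f)=\|\nabla f\|^2,\qquad S(f)=-\int|f|^2\ln|f|^2,\qquad V_f=|f|^2*\frac1r,\\
D_s(f)=K(f)+s^{-2}\bigl(S(f)-3\ln s-c_0\bigr),\qquad c_0=3+\tfrac32\ln\pi .
\end{gather*}
We measure lengths in Bohr radii. Let $b>0$ be the electron/proton mass ratio and $\sigma>0$ the size of a free proton. The system of \cite[Section 4.1]{BF} for the electron $\Psi\in\Xi$ and the proton $\phi\in\Xi$ reads
\begin{align}
-\Delta\Psi-2V\Psi-\ep\Psi\ln|\Psi|^2&=\lambda\Psi,\qquad V=V_\phi,\label{el}\\
-\Delta\phi-2b^{-1}V_\Psi\phi-\sigma^{-2}\phi\ln|\phi|^2&=\lambda'\phi,\label{pr}
\end{align}
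with real $\lambda,\lambda'$. The \emph{electron frequency} $\omega$ is given by
\[
\lambda=2\omega+\gamma,\qquad\gamma=\kappa^2(c_0-3\ln\kappa).
\]
We use the functionals
\[
F_V(f)=K(f)+\ep S(f)-2\int V|f|^2,\qquad \cF(\Psi,\phi)=F_{V_\phi}(\Psi)+bD_\sigma(\phi).
\]
The \emph{energy level} $E=(\cF-\gamma)/2$ of a solution is its total energy minus the ground energies of the two free charges. Since $\lambda=F_V(\Psi)$,
\begin{equation}\label{Eom}
E=\omega+\tfrac b2D_\sigma(\phi).
\end{equation}
By \emph{the case $\sigma=0$} we mean equation \eqref{el} alone with $V=1/r$, all terms with $\phi$ being omitted. Then $E=\omega$ is the eigenvalue in \eqref{old}. Finally, $\cO_V=-\Delta-2V$ and $\cO=\cO_{1/r}$.

\subsection{Basic properties of the nonlinearity}\label{basic}
The logarithmic Sobolev inequality \cite{We} states that $D_s\ge0$ on $\Xi$. Equality holds for the gausson $g_s=(\pi s^2)^{-3/4}e^{-r^2/(2s^2)}$. Moreover (\cite{CL}, \cite[Theorem 3.5]{BF}), there is $\delta_0>0$ such that for $f\in\Xi$
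\begin{equation}\label{stab}
D_1(f)\le2\delta_0\quad\Longrightarrow\quad\|f-e^{i\alpha}g_1(\cdot-y)\|\le\tfrac1{50}\ \text{ for some }\alpha,y.
\end{equation}
The Gibbs inequality states that $S(f)\le-\int|f|^2\ln\varrho$ for $\|f\|=1$ and any probability density $\varrho$. In particular,
\begin{equation}\label{gibbs}
S(f)\le\ln|\operatorname{supp}f|,\qquad S(f)\le3\ln\int r|f|^2+C.
\end{equation}
We often use the inequalities
\begin{equation}\label{hardy}
\int\frac{|f|^2}{|x-y|^2}\,dx\le4K(f),\qquad\int\frac{|f|^2}{|x-y|}\,dx\le\|f\|\,\|\nabla f\|.
\end{equation}
If $V$ is the Coulomb potential of a probability measure, then $D_{s/\sqrt2}\ge0$ and \eqref{hardy} give on $\Xi$
\begin{equation}\label{coer}
D_s\ge\tfrac12K-2s^{-2},\qquad F_V-\gamma\ge\tfrac12K-2\sqrt K-2\ep .
\end{equation}
By \eqref{hardy} and $|t\ln t^2|\le C(1+t^2)$, the Laplacian of a solution of \eqref{el} is bounded in $L^2$ on unit balls. So $\Psi$ is continuous, and $\|\Psi\|_\infty$ is bounded in terms of upper bounds for $K(\Psi)$, $\ep$ and $|\lambda|$. The same argument applies to \eqref{pr}.

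\section{Approximate eigenfunctions in the Coulomb field}

We need the following local form of Sogge's estimate \cite[Lemma 3.4]{KT}. Let $W$ be a real function on the unit ball of $\mathbb R^3$ with $W\ge c$ and $\|W\|_{C^2}\le C$. Then for $\mu>1$ and $u$ supported in this ball
\begin{equation}\label{sogge}
\|u\|_{L^4}\le C\mu^{1/4}\bigl(\|u\|+\mu^{-1}\|(\Delta+\mu^2W)u\|\bigr).
\end{equation}
Following the scheme of \cite{KT}, \cite{KTZ}, we combine it with a bound on the mass near the turning points. Let $\Omega_t=\{t\le r\le2-t\}$.

\begin{lemma}\label{L:ent}
Let $0<h\le1$, $P=-h^2\Delta-2/r+1$, $u\in H^2$, $\|u\|=1$ and
\[
h\|\nabla u\|+\int\frac{|u|^2}r+h^{-1}\|Pu\|_{L^2(r>\sqrt h/2)}\le A.
\]
Then $\|u\ln_+(h|u|^2)\|\le C_A$. If in addition $|u|^2\le t^{-3}$ on $\Omega_t$ for all $0<t<1$, then $\|u\ln_+|u|^2\|\le C_A$.
\end{lemma}

\begin{proof}
Here constants depend on $A$. Since $\int|u|^6\le Ch^{-6}$, we may assume that $h$ is small. We first show that
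\begin{equation}\label{mass}
\int_{\mathbb R^3\setminus\Omega_t}|u|^2\le Ct^{1/4},\qquad\sqrt h\le t\le1 .
\end{equation}
Let $d=2-r$. For smooth radial $\zeta\ge0$ supported in $r\ge1$, pairing $Pu$ with $\zeta u$ gives
\begin{equation}\label{en}
h^2\int\zeta|\nabla u|^2-\int\zeta\frac dr|u|^2\le Ah\|\zeta\|_\infty+h^2\|\Delta\zeta\|_\infty .
\end{equation}
A cutoff $\zeta$ vanishing for $r\le2$ yields $\int_{r\ge3}|u|^2\le Ch$. Next put
\[
\delta=\sqrt h,\qquad\rho=\delta+\tfrac12\bigl(d+\sqrt{d^2+\delta^2}\bigr),\qquad a=\chi\rho^{-1/4},
\]
where $\chi(r)$ increases smoothly from $0$ for $r\le1$ to $1$ for $r\ge3/2$. We have $\delta+d_+\le\rho\le2\delta+d_+$ and $-1\le\rho'\le0$. Hence
\[
a'\ge0,\quad(a+a^2)d_+\le C,\quad a'd_+\le a/4+C,\quad|a^{(k)}|\le C\delta^{-k-1/4}\ \ (k\le3).
\]
Inequality \eqref{en} with $\zeta=a^2$ and with $\zeta=a'+a/r$ therefore gives
\begin{equation}\label{en2}
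h\|a\nabla u\|\le C,\qquad h^2\int\Bigl(a'+\frac ar\Bigr)|\nabla u|^2\le\frac12\int\frac a{r^2}|u|^2+C.
\end{equation}
For $X=ax/r$ and $Bu=X\cdot\nabla u+\frac12(\dv X)u$, integration by parts gives the Morawetz identity
\begin{equation}\label{mor}
\re\langle Pu,Bu\rangle=h^2\!\int\Bigl(a'|\partial_ru|^2+\frac ar|\nabla_{\!\perp}u|^2-\frac{\Delta\dv X}4|u|^2\Bigr)-\int\frac a{r^2}|u|^2 ,
\end{equation}
where $\nabla_{\!\perp}$ is the tangential gradient. The left side and the term with $\Delta\dv X$ are bounded. So \eqref{en2} implies $\int ar^{-2}|u|^2\le C$. For $\delta\le t\le1/2$ we have $a\ge(3t)^{-1/4}$ on $r\ge2-t$, and $\int_{r<t}|u|^2\le At$. This proves \eqref{mass}.

Now let $x_0\in\Omega_t$, $t\ge\sqrt h$, and $q=2/r-1$. In the variable $z=4(x-x_0)/t$, $|z|\le2$, the function $W=q/q(x_0)$ is bounded below and bounded in $C^2$ by absolute constants, and
\[
(\Delta_z+\mu^2W)u=-\frac{t^2}{16h^2}Pu,\qquad\mu=\frac{t\sqrt{q(x_0)}}{4h}.
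\]
Since $t/2\le q(x_0)\le2/t$, we have $1<\mu\le1/h$ and $t^2/(16h^2\mu)\le1/h$. We apply \eqref{sogge} to a cutoff of $u$ and estimate the commutator by the Caccioppoli inequality. The result is
\[
\int_{B(x_0,t/8)}|u|^4\le\frac C{ht^3}\Bigl(\int_{B(x_0,t/2)}|u|^2+h^{-2}|Pu|^2\Bigr)^2 .
\]
Summing over a covering with bounded overlap, we get $\int_{\Omega_t}|u|^4\le CLt^{-3}$ with $L=1/h$. Under the additional assumption this holds with $L=1$.

Let $m(s)$ be the integral of $|u|^2$ over $\{|u|^2>Ls\}$. By \eqref{mass}, $m(s)\le C(t^{1/4}+t^{-3}/s)$. For $1\le s\le h^{-2}$ we take $t=s^{-1/4}$ and get $m(s)\le Cs^{-1/16}$. For $h^{-2}\le s\le h^{-6}$ we have $m(s)\le Ch^{1/8}$ by monotonicity. For $s\ge h^{-6}$ we have $m(s)\le s^{-2}\int|u|^6\le C/s$. Thus $m(s)\le Cs^{-1/48}$ for all $s\ge1$, and integration gives $\|u\ln_+(|u|^2/L)\|\le C$.
\end{proof}

We call $w=\sqrt{4\pi}\,rf$ the \emph{profile} of a radial function $f$; note that $K(f)=\int_0^\infty|w'|^2$. Let $\Psi_n^0$ be the real normalized radial eigenfunction of $\cO$ with eigenvalue $-n^{-2}$. Its profile $w_0$ has $n-1$ zeros in $(0,\infty)$, and it is classical that
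\[
\int w_0'^2=\int w_0^2/r=n^{-2},\qquad\int rw_0^2=\tfrac32n^2 .
\]
Differentiation shows that
\begin{equation}\label{H0}
H_0:=w_0'^2+(2/r-n^{-2})w_0^2=\int_r^\infty2s^{-2}w_0^2\,ds.
\end{equation}
The entropy asymptotics of these particular states are known, see \cite{LTSD}. We derive the bounds that we need.

\begin{lemma}\label{L:hyd}
$\int w_0^2\ln w_0^2\le-2\ln n+C$ and $\int w_0^2\ln H_0\ge-4\ln n-C$.
\end{lemma}

\begin{proof}
The function $u(x)=n^3\Psi_n^0(n^2x)$ solves $Pu=0$ with $h=1/n$. From $H_0\le2/r^2$ we get $2\pi u^2\le r^{-3}(2-r)^{-1}$ for $r<2$. So Lemma \ref{L:ent} gives $S(u)\ge-C$, that is $S(\Psi^0_n)\ge6\ln n-C$. The first bound follows, because $\int w_0^2\ln r\le\ln(3n^2/2)$. For the second put $m(r)=\int_r^\infty w_0^2$. H\"older's inequality gives $m^3\le\frac12H_0(\frac32n^2)^2$, and $\int w_0^2\ln m=-1$.
\end{proof}

\section{Radial states of the hydrogen atom}

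\subsection{Variational problem}
Let $M_f(r)=\int_{|x|<r}|f|^2$. By Newton's theorem, the electron profile of a radial solution satisfies
\begin{equation}\label{ode}
w''+\Bigl(2V+\lambda+\ep\ln\frac{|w|^2}{4\pi r^2}\Bigr)w=0,\qquad V'=-\frac M{r^2},
\end{equation}
where $M=M_\phi$, or $M=1$ if $\sigma=0$. The proton profile satisfies the same equation with $(V,M,\ep,\lambda)$ replaced by $(V_\Psi/b,M_\Psi/b,\sigma^{-2},\lambda')$. The next two lemmas apply to both.

\begin{lemma}\label{L:ode}
The profile $w$ is real up to a constant factor. It has finitely many zeros in $(0,\infty)$, all simple. For real $w$,
\begin{equation}\label{H}
H:=w'^2-ww''-\ep w^2=2\int_r^\infty\Bigl(\frac M{s^2}+\frac\ep s\Bigr)w^2\,ds .
\end{equation}
In particular $(\ln|w|)''<-\ep$ away from the zeros, so $w$ has Gaussian decay.
\end{lemma}

\begin{proof}
Locally in $r>0$ the function $Y=|w|+|w'|$ satisfies $|Y'|\le\mathrm{const}\cdot Y(1+|\ln Y|)$. By Osgood's lemma a nontrivial solution has no double zero. The Wronskian $\operatorname{Im}(\bar ww')$ is constant and integrable, hence zero, and so $w$ is a multiple of a real function. By \eqref{ode}, $H'=-2(M/r^2+\ep/r)w^2$ and $H$ is integrable at infinity. This gives \eqref{H}.

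For large $r$ the coefficient in \eqref{ode} is negative, so there is at most one large zero. At small zeros $w'^2=H$ is bounded below. Since $w''$ is bounded near $0$, the zeros do not accumulate there.
\end{proof}

We compare a solution with other functions by monotone mass transport. The use of transport to prove uniqueness and entropy inequalities goes back to \cite{Mc}, \cite{CE}.

\begin{lemma}\label{L:tr}
Let $w$ be a real profile as above with $n-1$ zeros, or let $w=w_0$, $\ep=0$, $M=1$. Let a real $\tilde w\in H^1_0(0,\infty)$ have exactly $n-1$ zeros, and let $\tilde w^2$ and $w^2$ have equal integrals over corresponding nodal intervals. Define $T$ by $\int_0^{T(r)}\tilde w^2=\int_0^rw^2$, and put $\tau=1/T'$, $\theta=r/T$. Then
\begin{equation}\label{tr}
\int\tilde w'^2\ge\frac12\int\tau^2(H+\ep w^2)\ge\int w^2\Bigl(\frac\ep2\tau^2+\ep\theta^2+\frac Mr\theta^2\Bigr).
\end{equation}
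Both inequalities are equalities if $\tilde w=w$.
\end{lemma}

\begin{proof}
On a nodal interval $I$ of $w$ the map $T$ is a $C^1$ diffeomorphism. The function $g=\tilde w^2\circ T=\tau w^2$ tends to zero at the ends of $I$, and $\int_{T(I)}\tilde w'^2=\frac14\int_Ig'^2/w^2$. For $\delta>0$ write $(g-\delta)_+=\eta w^2$. Then $\eta$ has compact support in $I$, and
\[
\frac14\int_I\frac{g'^2}{w^2}\ge\int_I\Bigl(\eta w'+\frac12\eta'w\Bigr)^2=\frac12\int_I\eta^2(w'^2-ww'')+\frac14\int_I\eta'^2w^2 .
\]
Monotone convergence as $\delta\to0$ gives the first inequality. The second follows from \eqref{H}, Fubini's theorem and H\"older's inequality $\int_0^r\tau^2\ge r^3/T(r)^2$. For $\tilde w=w$ we use $\int w'^2=-\int ww''$.
\end{proof}

If $f_1,\dots,f_n\in\Xi$ are supported in non-overlapping annuli and $m_j\ge0$, $\sum m_j=1$, then by concavity of the logarithm
\begin{equation}\label{J}
\begin{split}
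F_V\Bigl(\sum_j\pm\sqrt{m_j}f_j\Bigr)&=\sum_jm_j\bigl(F_V(f_j)-\ep\ln m_j\bigr)\\
&\le\ep\ln\sum_je^{F_V(f_j)/\ep}=:J_V(f_1,\dots,f_n).
\end{split}
\end{equation}
Equality holds for exactly one choice of weights, namely when $F_V(f_j)-\ep\ln m_j$ is independent of $j$. The nodal pieces of a solution of \eqref{el} carry these \emph{optimal weights}, as one sees by testing \eqref{el} with each piece.

Let $\Lambda_n$ be the infimum of $J_{V_\phi}(f_1,\dots,f_n)+bD_\sigma(\phi)$ over all radii $0=z_0<z_1<\dots<z_n=\infty$ and all nonnegative radial $f_j,\phi\in\Xi$ with $f_j$ supported in $z_{j-1}\le r\le z_j$. This is a version of Nehari's gluing method, which was applied to logarithmic equations in \cite{Sh}.

\begin{proposition}\label{P}
For all $\kappa,b>0$, $\sigma\ge0$ and $n\ge1$ there is, up to constant phases, exactly one radial solution $(\Psi_n,\phi_n)$ in which the electron has $n-1$ nodes and the proton has none. Moreover, $\cF(\Psi_n,\phi_n)=\Lambda_n<\Lambda_{n+1}$.
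\end{proposition}

\begin{proof}
\emph{Existence.} By \eqref{coer}, along a minimizing sequence $K(f)$, $S(f)$, and hence $\int f^2|\ln f^2|$, are bounded for each of the $n+1$ functions $f$. Radial functions bounded in $H^1$ are uniformly $O(1/r)$, so $\int_{r>R}f^2=O(1/\ln R)$. A subsequence therefore converges in $L^p$, $2\le p<6$, and the radii converge in $[0,\infty]$. The limits are normalized, so the limiting radii are distinct. The Coulomb terms and $\int f^2\ln_+f^2$ converge, and the other terms are lower semicontinuous. Thus $\Lambda_n$ is attained. Removing the last function from a minimizer for $\Lambda_{n+1}$ shows that $\Lambda_n<\Lambda_{n+1}$.

For a minimizer put $\Psi=\sum(-1)^{j-1}\sqrt{m_j}f_j$ with the optimal weights, and $\lambda=J_V$. The first variation of $J_V$ is the sum of those of $F_V(f_j)$ with the weights $m_j$. Hence $\phi$ solves \eqref{pr}, and $\Psi$ solves \eqref{el} off the spheres $r=z_j$, $1\le j<n$. There are no double zeros, so $\phi$ and the $f_j$ have no interior nodes.

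To match the derivatives at $z=z_j$, take $\xi\in C_c^\infty(0,\infty)$ supported near $z$ with $\xi(z)=1$. Deform the profile by $w_t(T)\sqrt{T'}=w$, where $T=r+t\xi$. This preserves the masses of the pieces. At $t=0$ the derivatives of the three terms of $F_V$ are
\[
-\int\xi'(H+\ep w^2),\qquad\ep\int w^2\Bigl(\xi'+\frac{2\xi}r\Bigr),\qquad2\int w^2\xi\frac M{r^2},
\]
with $H=w'^2-ww''-\ep w^2$ on either side of $z$. Their sum is $-\int(\xi H)'=w'(z+)^2-w'(z-)^2$, and it must vanish. The signs of the pieces alternate, so $w\in C^1$ and $\Psi$ is a solution.

\emph{Uniqueness.} Let $(\Psi,\phi)$ and $(\hat\Psi,\hat\phi)$ be two real solutions as in the statement. Multiply the nodal pieces of $\hat\Psi$ by constants so that they get the masses of those of $\Psi$, and call the result $\tilde\Psi$. By \eqref{J},
\begin{equation}\label{u1}
\cF(\tilde\Psi,\hat\phi)\le\cF(\hat\Psi,\hat\phi).
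\end{equation}
Let $w_1,w_2$ be the profiles of $\Psi,\phi$, and let $T_1,T_2$ transport them to those of $\tilde\Psi,\hat\phi$. Splitting the integral into $r>s$ and $r<s$, we get
\[
\int V_{\hat\phi}\tilde\Psi^2=\iint\frac{w_1(r)^2w_2(s)^2}{\max(T_1(r),T_2(s))}\,dr\,ds\le\int\frac{w_1^2M_\phi}{T_1}+\int\frac{w_2^2M_\Psi}{T_2},
\]
with equality for the identity maps. A transport changes $S$ by $-\int w^2\ln(\tau\theta^2)$. Lemma \ref{L:tr} now yields $\cF(\tilde\Psi,\hat\phi)-\cF(\Psi,\phi)\ge R_1+bR_2$, where $R_i$ is the quantity
\[
\int w^2\Bigl[\ep\Bigl(\frac{\tau^2-1}2-\ln\tau\Bigr)+\ep(\theta^2-1-2\ln\theta)+\frac Mr(\theta-1)^2\Bigr]\ge0
\]
formed with the data of the $i$-th particle. So $\cF(\Psi,\phi)\le\cF(\hat\Psi,\hat\phi)$, and by symmetry equality holds. Equality in \eqref{u1} means that the masses agree, and $R_1=R_2=0$ means that $T_1,T_2$ are the identity. The solutions therefore agree up to signs.
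\end{proof}

\subsection{Nonlinear eigenvalues for all values of the parameters}
We can now prove the first main result. Recall that $\beta_n$ is defined by \eqref{beta}.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that for all $n\ge1$, $\kappa>0$, $b>0$ and $\sigma\ge0$ the frequency and the energy level of $(\Psi_n,\phi_n)$ satisfy
\[
\beta_n(\kappa)-C\kappa^2\le\omega_n\le E_n\le\beta_n(\kappa)+C\kappa^2+C\min\Bigl(\frac{\sigma^2}{n^3},\frac{b^{1/2}}{n^{3/2}}\Bigr).
\]
In particular, for $\sigma=0$ the radial eigenvalues are exactly $\omega_1<\omega_2<\cdots$, and $|\omega_n-\beta_n(\kappa)|\le C\kappa^2$.
\end{theorem}

\begin{proof}
The middle inequality follows from \eqref{Eom}. Put $R=n^2/(1+\kappa n)$, so that $2\beta_n+\gamma=-n^{-2}+3\ep\ln R+c_0\ep$.

\emph{Lower bound.} Give the nodal pieces of $\Psi_n$ the masses of those of $\Psi_n^0$, and call the result $\tilde\Psi$. By \eqref{J} and $V\le1/r$ we have $\lambda\ge F_{1/r}(\tilde\Psi)$. Put $t^2=K(\tilde\Psi)$. Lemma \ref{L:tr} with $w=w_0$ and the Cauchy-Schwarz inequality give
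\[
\int\tau^2H_0\le2t^2,\qquad\int\frac{\tilde\Psi^2}r=\int\frac{w_0^2}T\le\Bigl(\int\frac{w_0^2\theta^2}r\Bigr)^{1/2}\Bigl(\int\frac{w_0^2}r\Bigr)^{1/2}\le\frac tn .
\]
By Jensen's inequality and Lemma \ref{L:hyd},
\begin{align*}
S(\tilde\Psi)&=\int w_0^2\Bigl(\ln4\pi+2\ln T-\frac12\ln\frac{\tau^2H_0}{w_0^2}-\frac32\ln w_0^2+\frac12\ln H_0\Bigr)\\
&\ge2\ln(n/t)-\ln t+\ln n-C.
\end{align*}
Therefore $\lambda\ge-n^{-2}+(t-1/n)^2+3\ep\ln(n/t)-C\ep$. We insert
$\ln t\le\ln(1/n+\kappa)+|t-1/n|/\kappa$
and minimize over $|t-1/n|$. This gives $\lambda\ge-n^{-2}+3\ep\ln R-C\ep$.

\emph{Upper bound for $\kappa n\ge1$.} Take $\phi=g_\sigma$. Let $f_j$ be the Dirichlet ground state of $-\Delta$ in $j-1\le\kappa r\le j$, so that $K(f_j)=\pi^2\ep$. By \eqref{J} with the optimal weights and by \eqref{gibbs}, $\Lambda_n\le3\ep\ln(n/\kappa)+C\ep$. This suffices, since $n/\kappa\le2R$ and $n^{-2}\le\ep$.

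\emph{Upper bound for $\kappa n<1$.} Take $\phi=g_s$ with $s^2=\min(\sigma^2,b^{1/2}n^{3/2})$. We have
$D_\sigma(g_s)=\frac32(s^{-2}-\sigma^{-2})+3\sigma^{-2}\ln(s/\sigma)$.
This vanishes if $s=\sigma$, and in either case $bD_\sigma(g_s)\le\frac32s^2n^{-3}$. Also
\[
0\le Z:=\frac2r-2V_\phi=\frac2r\operatorname{erfc}\frac rs\le\frac2re^{-r^2/s^2},\qquad r^2Z\le\min\Bigl(s,\frac{2s^2}r\Bigr).
\]
For $\sigma=0$ we put $s=0$ and $Z=0$. We absorb $Z$ into a centrifugal term. Let $\ell=100s^2$, $N=n+\ell$, and let $v$ be the Laguerre function with $n-1$ positive zeros that solves
\begin{equation}\label{lag}
-v''+\Bigl(\frac{\ell(\ell+1)}{r^2}-\frac2r+\frac1{N^2}\Bigr)v=0,\qquad v=r^{\ell+1}y,\quad y(0)=1 .
\end{equation}
We claim that $\int_IZv^2\le\ell\int_Iv^2/r^2$ on each nodal interval $I$ of $v$. If $s\ge1/100$, then $r^2Z\le\ell$ everywhere. Otherwise $\ell<1$, and $r^2Z\le\ell$ for $r\ge1/2$. On $[0,1/2]$ the equation $(r^{2\ell+2}y')'=-r^{2\ell+2}(2/r-N^{-2})y$ gives $-1\le y'\le0$ and $1/2\le y\le1$. Hence
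\[
\int_0^{1/2}Zv^2\le\int_0^\infty2re^{-r^2/s^2}dr=s^2\le\frac\ell{96}\le\ell\int_0^{1/2}\frac{v^2}{r^2},
\]
and the claim follows.

Let $f_j$ have the normalized nodal pieces of $|v|$ as profiles. By the claim, $K(f_j)-2\int V_\phi f_j^2\le-N^{-2}$. Multiplying \eqref{lag} by $rv$ and integrating over $I$, we get $\int rf_j^2\le2N^2$. So \eqref{J} and \eqref{gibbs} give
\[
\Lambda_n\le-N^{-2}+6\ep\ln N+C\ep+\tfrac32s^2n^{-3}\le-n^{-2}+6\ep\ln n+C\ep+Cs^2n^{-3},
\]
where we used $\ep\ln(N/n)\le\ell n^{-3}$. Since $n^2\le2R$ and $\Lambda_n=2E_n+\gamma$, the theorem is proved.
\end{proof}

\section{States without symmetry}

Throughout this section we assume that
\begin{equation}\label{small}
0<\kappa\le c_1,\qquad0\le\sigma\le c_1,\qquad\sigma^2\le c_1b,
\end{equation}
where $c_1$ is a sufficiently small absolute constant. If $\omega\le0$, then \eqref{coer} and Section \ref{basic} give
\begin{equation}\label{apr}
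K(\Psi)+|\lambda|+\|\Psi\|_\infty\le C .
\end{equation}

\subsection{Reduction to the Coulomb field}

\begin{lemma}\label{L:pr}
Let $\sigma>0$, and let $(\Psi,\phi)$ be a solution with $E\le0$. Then $\phi$ is positive up to a constant phase, and $E-\omega\le C\sigma^2K(\Psi)^2$. After a translation,
\begin{equation}\label{V}
\int x|\phi|^2=0,\quad\int r^2|\phi|^2\le C\sigma^2,\quad\Bigl|V_\phi-\frac1r\Bigr|\le C\min\Bigl(\frac\sigma{r^2},\frac{\sigma^2}{r^3}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $p(y)=\sigma^{3/2}\phi(\sigma y)$. By \eqref{Eom} and \eqref{apr}, $D_1(p)=\sigma^2D_\sigma(\phi)\le Cc_1$. Equation \eqref{pr} becomes
\[
Lp=0,\qquad L=-\Delta-\ln|p|^2-c_0-W,
\]
where $W$ differs from $2\sigma^2b^{-1}V_\Psi(\sigma y)$ by a constant. Testing with $\bar p$ gives $\int W|p|^2=D_1(p)$. So by \eqref{hardy}
\[
|W|\le Cc_1,\qquad|\nabla W|\le8\sigma^3b^{-1}K(\Psi),
\]
and $|p|\le C$ as in Section \ref{basic}. Let $Q$ be the form of $L$ on $\{f\in H^1:|f|^2\ln|p|^2\in L^1\}$. The equation says that $Q(p,\cdot)=0$. We claim that
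\begin{equation}\label{gap}
Q(f)\ge\delta_0\bigl(\|f\|^2-|\langle f,p\rangle|^2\bigr).
\end{equation}
If not, there is a normalized $f\perp p$ with $Q(f)<\delta_0$. The Gibbs inequality gives $D_1\le Q+Cc_1$ on normalized functions. Hence \eqref{stab} applies to $p$, $f$ and $(p+f)/\sqrt2$, with some centers $y_1,y_2,y_3$. The overlap of two gaussons has modulus $e^{-|y_i-y_j|^2/4}$. It exceeds $1/2$ for the pairs $(1,3)$ and $(2,3)$, and therefore exceeds $1/16$ for $(1,2)$. But $f\perp p$ makes this last overlap at most $1/25$. This proves \eqref{gap}.

Since $Q(|p|)\le Q(p)=0$, the function $|p|$ is a multiple of $p$. We may take $p\ge0$, and then $p>0$ by the strong maximum principle of \cite{Va}, which covers the nonlinearity $p\ln p^2$. For bounded real Lipschitz $\zeta$ we have $Q(\zeta p)=\int|\nabla\zeta|^2p^2$. So \eqref{gap} is a Poincar\'e inequality for the measure $p^2dy$. We apply it to truncations of $y_i$, move the center of mass to the origin, and then apply it to truncations of $|y|^2$. This gives $\int|y|^4p^2\le C$. Also $\|\nabla(\zeta p)\|^2\le Q(\zeta p)+C\|\zeta p\|^2$, whence $\|\nabla(|y|p)\|\le C$. By scaling and \eqref{hardy},
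\[
\int|y|^k|\phi|^2\le C\sigma^k\quad(k=1,2),\qquad\sup_x\int\frac{|y|^k|\phi(y)|^2}{|x-y|}\,dy\le C\sigma^{k-1}\quad(k=2,3).
\]
We obtain \eqref{V} by integrating the elementary inequalities
\begin{gather*}
\Bigl|\frac1{|x-y|}-\frac1r\Bigr|\le\frac1{r^2}\Bigl(|y|+\frac{|y|^2}{|x-y|}\Bigr),\\
\Bigl|\frac1{|x-y|}-\frac1r-\frac{x\cdot y}{r^3}\Bigr|\le\frac C{r^3}\Bigl(|y|^2+\frac{|y|^3}{|x-y|}\Bigr).
\end{gather*}

Finally, the functions $v_i=\partial_ip+y_ip\in L^2$ are orthogonal to $p$. In the sense of distributions $L\partial_ip=2\partial_ip+p\,\partial_iW$ and $L(y_ip)=-2\partial_ip$, so $Lv_i=p\,\partial_iW$. The potential of $L$ is continuous and bounded below. Thus $L$ is essentially self-adjoint on $C_c^\infty$, and $v_i$ lies in its domain. By \eqref{gap}, $\|v_i\|\le C\|\nabla W\|_\infty$. The Gibbs inequality with $\varrho=g_1^2$ gives
\[
D_1(p)\le K(p)+\int|y|^2p^2-3=\sum_i\|v_i\|^2\le C\sigma^6b^{-2}K(\Psi)^2 .
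\]
It remains to use $E-\omega=\frac12b\sigma^{-2}D_1(p)$ and $\sigma^2\le b$.
\end{proof}

From now on $V=1/r$ if $\sigma=0$, and otherwise $V=V_\phi$ satisfies \eqref{V}.

\begin{lemma}\label{L:lin}
Every negative point $e$ of the spectrum of $\cO_V$ satisfies $|e+n^{-2}|\le C\sigma^2n^{-3}$ for some integer $n\ge1$.
\end{lemma}

\begin{proof}
Put $Z=2/r-2V$, $Y=\min(1,r^{-2})$ and
\[
\cO_t^\pm=\cO+tZ\pm(1-t)\alpha Y,\qquad0\le t\le1,\quad0\le\alpha\le\tfrac18 .
\]
The negative spectrum of each of these operators is an infinite sequence of eigenvalues in $[-2,0)$. Let $f$ be a corresponding eigenfunction, and let $\chi$ be a smooth cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Interior estimates and \eqref{hardy} give $\|\chi f\|_{H^2}^2\le C\int Y|f|^2$. The first two relations in \eqref{V} imply $\|\hat Z\|_\infty\le C\sigma^2$ for the Fourier transform. Hence
\[
\Bigl|\int Z|\chi f|^2\Bigr|\le C\sigma^2\|\widehat{\chi f}\|_{L^1}^2\le C\sigma^2\|\chi f\|_{H^2}^2 .
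\]
For $r\ge1$ we have $|Z|\le C\sigma^2Y$. Thus $|\int Z|f|^2|\le C_2\sigma^2\int Y|f|^2$ with an absolute $C_2$. Choose $\alpha=C_2\sigma^2$. By the Hellmann-Feynman formula, the $k$-th eigenvalue of $\cO_t^+$ is nonincreasing in $t$, and that of $\cO_t^-$ is nondecreasing. So the $k$-th eigenvalue of $\cO_V$ lies between those of $\cO\pm\alpha r^{-2}$. The eigenvalues of the latter are $-(n+\ell'-\ell)^{-2}$, $0\le\ell<n$, with multiplicity $2\ell+1$, where $(\ell'+\frac12)^2=(\ell+\frac12)^2\pm\alpha$. Since $|\ell'-\ell|\le2\alpha$, the lemma follows.
\end{proof}

\subsection{Location of the nonlinear spectrum}
Let
\[
n_*=\Bigl(\frac3{\kappa^2|\ln\kappa|}\Bigr)^{1/3}.
\]
The next lemma says that a state with principal quantum number $\nu$ has most of its mass where the density is between $\nu^{-6}$ and $\nu^{-5}$, up to constant factors.

\begin{lemma}\label{L:el}
Let $\Psi\in\Xi$ solve \eqref{el} with $\lambda=-\nu^{-2}$, $0<\nu\le3n_*$. Then $\nu\ge c$, $\Psi\in H^2$, $K(\Psi)\le C\nu^{-2}$ and
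\begin{equation}\label{two}
\|\Psi\ln_+(\nu^5|\Psi|^2)\|+\|\Psi\ln_+(\nu^{-6}|\Psi|^{-2})\|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma>0$, we have $\omega<0$. So \eqref{apr} holds, and $\nu\ge c$. The bound $\nu\le3n_*$ implies that $\ep\nu^3\ln(2+\nu)\le C$, and that $\ep\nu^2\ln(2+\nu)\to0$ uniformly as $\kappa\to0$.

Test \eqref{el} with $\min(r,R)\bar\Psi$ and let $R\to\infty$. As $rV\le1+C\sigma/r$, we get
\[
(\nu^{-2}-C\ep)\int r|\Psi|^2\le2\int rV|\Psi|^2+\|\nabla\Psi\|\le C .
\]
Thus $\int r|\Psi|^2\le C\nu^2$. Splitting space at $r=\nu^2s^{1/4}$, we see that the mass of $\Psi$ on $\{|\Psi|^2<\nu^{-6}/s\}$ is at most $Cs^{-1/4}$. This bounds the second term in \eqref{two}. As $|\Psi|\le C$, it also gives
\begin{equation}\label{qm}
\ep\|\Psi\ln|\Psi|^2\|\le C\ep\ln(2+\nu)\le C\nu^{-3},
\end{equation}
and so $\Psi\in H^2$.

Let $K=K(\Psi)$ and $U=\int|\Psi|^2/r$. Testing \eqref{el} with $\bar\Psi$ gives $|K-2U|\le C\nu^{-2}+C\sigma K$, by \eqref{V}, \eqref{hardy} and \eqref{qm}. Next pair \eqref{el} with $B\Psi$ as in \eqref{mor}, where now $X$ is the field $x$ cut off at a large radius. We have $\re\langle\Psi\ln|\Psi|^2,B\Psi\rangle=\frac12\int|\Psi|^2\dv X$. Removing the cutoff gives the virial relation $|K-U-\frac32\ep|\le C\sigma K$. The two estimates imply $K+U\le C\nu^{-2}$.

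If $\nu\le1$, the first term in \eqref{two} is bounded by \eqref{apr}. Otherwise put $h=1/\nu$ and $u(x)=\nu^3\Psi(\nu^2x)$. Then $Pu$ is the rescaling of $\nu^2(\cO-\lambda)\Psi$. In $Pu$ the logarithmic term has norm at most $Ch$ by \eqref{qm}. The term with $V-1/r$ is at most $Ch^2r^{-2}|u|\le Ch|u|$ for $r>\sqrt h/2$. So Lemma \ref{L:ent} applies with an absolute $A$, and it bounds the first term in \eqref{two}.
\end{proof}

We come to the second main result. Let $\Sigma$ be the set of energy levels of all solutions, complex-valued and of any symmetry. For a constant $C_0$ put
\[
I_n=-\frac1{2n^2}+\Bigl[\frac{\kappa^2}2\ln(\kappa^3n^5)-\delta_n,\ \frac{\kappa^2}2\ln(\kappa^3n^6)+\delta_n\Bigr],\qquad\delta_n=C_0\Bigl(\kappa^2+\frac{\sigma^2}{n^3}\Bigr).
\]

\begin{theorem}\label{T2}
There are absolute constants $C_0,c_1$ such that \eqref{small} implies the following.
\begin{enumerate}
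\item[(i)] For every solution with $E\le0$, both $\omega$ and $E$ lie in $\bigcup_{n\ge1}I_n$.
\item[(ii)] The Hausdorff distance between $\Sigma$ and $\Sigma_0$ satisfies
\[
\bigl|\operatorname{dist}_H(\Sigma,\Sigma_0)-\tfrac32\kappa^2|\ln\kappa|\bigr|\le C(\kappa^2+\sigma^2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $N=\lceil2n_*\rceil$ and $C_0\ge1$. For $n\ge N$ we have $\ep\ln n\ge2n^{-3}$, so $\inf I_{n+1}\le\sup I_n$. Since $\sup I_n\to\infty$, the intervals cover $[\inf I_N,\infty)$. As $E\ge\omega$, we may assume that $\omega<\inf I_N$. Then $\lambda=-\nu^{-2}$ with $\nu\le3n_*$. By Lemmas \ref{L:pr} and \ref{L:el},
\[
\bigl\|(\cO_V-\lambda+\tfrac{11}2\ep\ln\nu)\Psi\bigr\|=\ep\|\Psi\ln(\nu^{11/2}|\Psi|^2)\|\le\ep(\tfrac12\ln\nu+C).
\]
By the spectral theorem there is a point $e$ of the spectrum of $\cO_V$ with
\[
\ep(5\ln\nu-C)\le\lambda-e\le\ep(6\ln\nu+C).
\]
In particular $e=-\nu^{-2}(1+o(1))$ as $\kappa\to0$, uniformly in $\nu$. Lemma \ref{L:lin} gives $n$ with $|e+n^{-2}|\le C\sigma^2n^{-3}$, and then $n/2\le\nu\le2n$. Also $0\le E-\omega\le C\sigma^2n^{-4}$ by Lemmas \ref{L:pr} and \ref{L:el}. Since $2\omega=\lambda+\kappa^2(\ln\kappa^3-c_0)$, both $\omega$ and $E$ lie in $I_n$ if $C_0$ is large enough.

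(ii) Let $n_0=\lfloor\kappa^{-2/3}\rfloor$ and $d=\frac32\kappa^2|\ln\kappa|$. For $n\le n_0$ we have $\kappa^3\le\kappa^3n^5\le\kappa^3n^6\le\kappa^{-1}$. So the points of $I_n$, and by Theorem \ref{T1} the level $E_n$, are within $d+C(\kappa^2+\sigma^2)$ of $-1/(2n^2)$. The intervals with $n>n_0$ lie in $[-1/(2n_0^2)-C\kappa^2,\infty)$, and each point of this half-line is within $C\kappa^2$ of $\Sigma_0$. In the other direction,
\[
\beta_{n_0}\le-1/(2n_0^2)+d,\qquad0<\beta_{n+1}-\beta_n\le C\kappa^2\ \ (n\ge n_0),\qquad\beta_n\to\infty .
\]
By Theorem \ref{T1}, each point of $[-1/(2n_0^2),\infty)$ is thus within $d+C(\kappa^2+\sigma^2)$ of some $E_n$. This proves the upper bound. The lower bound follows from $E_1=-\frac12-d+O(\kappa^2+\sigma^2)$.
\end{proof}

For a point proton neither of the exponents $5$ and $6$ can be improved.

\begin{theorem}\label{T3}
Let $\sigma=0$, $\kappa\le c_1$ and $1\le n\le2n_*$. Then $|\omega_n-\sup I_n|\le C\kappa^2$, and there is a solution with angular momentum $n-1$ about the $x_3$-axis whose eigenvalue $\omega_n^\circ$ satisfies $|\omega_n^\circ-\inf I_n|\le C\kappa^2$.

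Moreover, let $0<\eta<1$ be fixed and $\kappa$ be small enough. Then $\sup I_n<\inf I_{n+1}$ for $n\le(1-\eta)n_*$, whereas $\omega^\circ_{n+1}<\omega_n$ for $(1+\eta)n_*\le n\le2n_*-1$.
\end{theorem}

\begin{proof}
The statement on $\omega_n$ follows from Theorem \ref{T1}, since $\kappa n\le1$. Let $\lambda$ be the infimum of $F=F_{1/r}$ over those $f\in\Xi$ that depend on the azimuthal angle $\varphi$ through the factor $e^{i(n-1)\varphi}$. On this class $\cO\ge-n^{-2}$, with equality for $f_0=\mathrm{const}\,(x_1+ix_2)^{n-1}e^{-r/n}$.

Under $|f_0|^2dx$ the variables $r$, $x_3/r$, $\varphi$ are independent. The first has mean $n(2n+1)/2$ and variance $n^2(2n+1)/4$, and the second has variance $1/(2n+1)$. A real variable of variance $v$ has entropy at most $\frac12\ln(2\pi ev)$. The Jacobian $r^2$ contributes at most $4\ln n+C$. Hence $S(f_0)\le5\ln n+C$, and
\begin{equation}\label{circ}
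\lambda\le-n^{-2}+\ep(5\ln n+C)<-(3n_*)^{-2}.
\end{equation}

A minimizing sequence $f_k$ is bounded in $H^1$ by \eqref{coer}. We may assume that it converges weakly to some $\Psi$. Let $\chi_1^2+\chi_2^2=1$ be a radial partition of unity at scale $R$, with $\chi_1=1$ for $r\le R$ and $\chi_1=0$ for $r\ge2R$. If $\|g\|^2=m\le1$, then $S(g)\ge mS(g/\sqrt m)$. So $F(\chi_1f_k)\ge\lambda\|\chi_1f_k\|^2$. Likewise $F(\chi_2f_k)\ge-2/R$, because $K+\ep S\ge\gamma>0$ on $\Xi$. Adding the localization errors of $K$ and $S$, we get for $R\ge1$
\[
F(f_k)\ge\lambda\|\chi_1f_k\|^2-\frac CR-\ep\int_{R<r<2R}|f_k|^2 .
\]
Letting $k\to\infty$ and then $R\to\infty$ gives $\lambda\ge\lambda\|\Psi\|^2$. Hence $\|\Psi\|=1$, the convergence is strong in $L^p$, $2\le p<6$, and $\Psi$ is a minimizer. All terms of \eqref{el} have the same dependence on $\varphi$, so $\Psi$ solves \eqref{el}, with eigenvalue $\lambda=-\nu^{-2}$.

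By \eqref{circ} and Lemma \ref{L:el}, $\lambda\ge-n^{-2}+\ep S(\Psi)\ge-n^{-2}+\ep(5\ln\nu-C)$. This gives first $\nu\ge n/2$ and then $\lambda\ge-n^{-2}+\ep(5\ln n-C)$. With \eqref{circ} this is the statement on $\omega_n^\circ$.

Finally, both $2(\inf I_{n+1}-\sup I_n)$ and $2(\omega^\circ_{n+1}-\omega_n)$ equal
\[
n^{-2}-(n+1)^{-2}-\kappa^2\ln n+O(\kappa^2).
\]
The explicit part decreases with $n$. At $n=\alpha n_*$ it is $\frac23\kappa^2|\ln\kappa|(\alpha^{-3}-1+o(1))$. We take $\alpha=1\pm\eta$.
\end{proof}

\begin{remark}
The prediction in \cite[Remark 10]{BF} is that the low levels of the system are close to those of the Coulomb problem when $b$ and $\kappa$ are small and $\kappa_p=b/\sigma$ is large. These conditions imply \eqref{small}, so Theorems \ref{T1} and \ref{T2} prove the prediction. By Lemma \ref{L:pr}, every radial solution with $E\le0$ is then one of the $(\Psi_n,\phi_n)$. Outside the range \eqref{small} we make no claim about non-radial states or about protons with nodes.
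\end{remark}

\begin{remark}
For $\sigma=0$ and fixed $n$ one can identify the term of order $\kappa^2$. By Theorem \ref{T1} and \eqref{qm}, $\|(\cO+n^{-2})\Psi_n\|\to0$ as $\kappa\to0$. So, with suitable signs, the uniformly bounded functions $\Psi_n$ converge in $L^2$ to $\Psi^0_n$. Pairing \eqref{el} with $\Psi_n^0$ gives $(\lambda+n^{-2})\langle\Psi_n,\Psi_n^0\rangle=-\ep\int\Psi_n^0\Psi_n\ln\Psi_n^2$. By dominated convergence,
\[
\omega_n=-\frac1{2n^2}+\frac32\kappa^2\ln\kappa+\frac{\kappa^2}2\bigl(S(\Psi_n^0)-c_0\bigr)+o(\kappa^2).
\]
Thus the logarithm in \eqref{old} is present for every $n$, and it cancels in the differences $\omega_n-\omega_m$. Since $S(\Psi_1^0)=3+\ln\pi\ne c_0$, the order $\kappa^2$ of the error in Theorem \ref{T1} is attained.
\end{remark}

\end{document}
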